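\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Hardness Proof for Parallel Task Scheduling\\ on Four Machines and for Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henning, Jansen, Rau and Schmarje proved that $P4|size_j|C_{\max}$ is strongly NP-complete, and that no pseudo-polynomial algorithm approximates Strip Packing with a ratio below $\frac54$ unless $P=NP$. Most of their proof is spent on reconstructing the order of the jobs in an optimal schedule. We give a short proof of both theorems that does not need this order. In our reduction from 3-Partition, pairs of long jobs cut the schedule into rounds. A look at the first and the last three-machine job of a round shows that the round holds at most its share of the 3-Partition numbers.
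\end{abstract}

\section{Introduction}

An instance of Parallel Task Scheduling on $m$ machines, written $Pm|size_j|C_{\max}$, is a set of jobs $j$ with positive integer processing times $p(j)$ and sizes $q(j)\le m$. A schedule gives each job a start point $\sigma(j)\ge 0$ and a set of $q(j)$ machines, which the job occupies during $[\sigma(j),\sigma(j)+p(j))$. No machine may be occupied by two jobs at once. The question is whether the makespan, that is, the latest end point, can be at most a given integer $W$.

In Strip Packing, rectangles with integer side lengths have to be placed in a strip of width $W$, axis-parallel, unrotated and with disjoint interiors. The height of the packing is to be minimized. If the horizontal axis is read as time, a schedule in which every job uses contiguous machines is such a packing.

\paragraph*{Related Work}
\subparagraph*{Parallel Task Scheduling:}
Du and Leung \cite{DL} gave pseudo-polynomial algorithms for $m\le3$ and proved strong NP-completeness for $m\ge5$. The case $m=4$ stayed open from 1989 until Henning, Jansen, Rau and Schmarje \cite{HJRS} showed it to be strongly NP-complete. Theirs is the only earlier proof we know of. Jansen, Rau and Tutas \cite{JRT} use it as a black box to obtain the hardness of Demand Strip Packing.

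\subparagraph*{Strip Packing:}
The first inapproximability bound for pseudo-polynomial algorithms was $\frac{12}{11}$, due to Adamaszek, Kociumaka, Pilipczuk and Pilipczuk \cite{AKPP}. The reduction in \cite{HJRS} raised it to $\frac54$. This is tight, as Jansen and Rau \cite{JR} found a pseudo-polynomial algorithm with ratio $\frac54+\varepsilon$.

\paragraph*{New Results}
We give a new proof of the two theorems of \cite{HJRS}. The only result it relies on is the strong NP-completeness of 3-Partition.

\begin{theorem}\label{thm:sched}
$P4|size_j|C_{\max}$ is strongly NP-complete.
\end{theorem}

\begin{theorem}\label{thm:strip}
For every $\varepsilon>0$, approximating Strip Packing within $\frac54-\varepsilon$ is NP-hard even if all numbers are written in unary.
\end{theorem}

Our reduction is a modification of the one in \cite{HJRS}, and we keep its job names where possible. From that paper we take the layout of the intended schedule, the use of slightly different periods on the first and the last machine, and the comparison of digits between machines that share a job, including the two-sided estimate in Lemma~\ref{lem:round}. It also supplies the swapping argument in Lemma~\ref{lem:machines}, whose basic operation goes back to \cite{DL}. Digit comparisons appear in \cite{AKPP} as well. The simplification comes from three changes.
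\begin{itemize}
\item The two-machine jobs $a$ and $b$ become much longer than all others. They are then forced to run in pairs, which cut the schedule into rounds.
\item The 3-Partition numbers become two-machine jobs and replace the jobs $c$ of \cite{HJRS}. Their total in a round can then be read off by counting three-machine jobs.
\item A little idle time absorbs the difference between the periods. Thus all structure jobs of one kind are identical, and no job has to be matched to a position.
\end{itemize}
As a result, our Lemmas \ref{lem:balance} and \ref{lem:round} replace the whole analysis of the job order in \cite{HJRS} (Lemmas 2--4 of the arXiv version). That analysis identifies the first job, proves by induction and case analysis that two kinds of jobs alternate, computes start points, and rearranges the schedule into a contiguous one. None of these steps is needed here.

\paragraph*{Notation}
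We call $M_1,M_4$ the \emph{outer} and $M_2,M_3$ the \emph{inner} machines. For a set $S$ of jobs, $\#_tS$ is the number of jobs in $S$ that end at or before time $t$. Numbers are written in a base $N$ fixed below, and $x_d(t):=\lfloor t/N^d\rfloor \bmod N$ is \emph{digit $d$} of a real number $t\geq 0$. The digits of a job are those of its processing time.

\paragraph*{Organization of this Paper}
Section~\ref{sec:sched} contains the reduction and the proof of Theorem~\ref{thm:sched}. Section~\ref{sec:strip} derives Theorem~\ref{thm:strip} from the same instance.

\section{Hardness of Scheduling Parallel Tasks}\label{sec:sched}

An instance $\mathcal I$ of 3-Partition consists of positive integers $D$ and $\iota_1,\dots,\iota_{3z}$ with $\sum_i\iota_i=zD$ and $D/4<\iota_i<D/2$. It is a Yes-instance if the numbers $\iota_i$ can be split into $z$ groups of sum $D$ each. Deciding this is NP-complete even if the numbers are written in unary \cite{GJ}.

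\paragraph*{Construction}
Let $N:=4z^2D$. Table~\ref{tab:jobs} defines the jobs and the target makespan $W$ by their digits. For example, each job in $b$ has processing time $N^5+N^3+1$. The set $P$ contains one \emph{partition job} of processing time $\iota_iN$ for each $i$. We put $L:=\alpha\cup\beta\cup\{\lambda_1,\lambda_2\}$, so $|L|=2z$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|cccccc}
jobs & number & size & $x_5$ & $x_4$ & $x_3$ & $x_2$ & $x_1$ & $x_0$\\ \hline
$T$ & $2z$ & 3 & & 1 & & & & \\
$P$ & $3z$ & 2 & & & & & $\iota_i$ & \\
$a$ & $z-1$ & 2 & 1 & & & 1 & & \\
$b$ & $z-1$ & 2 & 1 & & 1 & & & 1\\ \hline
$\alpha$ & $z-1$ & 1 & & 1 & 1 & & $D$ & $z$\\
$\beta$ & $z-1$ & 1 & & 1 & & 1 & $D$ & $z$\\
$\lambda_1$ & 1 & 1 & & 1 & & & $D$ & $z$\\
$\lambda_2$ & 1 & 1 & & 1 & & & $D$ & \\ \hline
$\gamma$ & $z-1$ & 1 & & & 1 & & & \\
$\delta$ & $z-1$ & 1 & & & & 1 & & \\ \hline\hline
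$W$ & & & $z-1$ & $2z$ & $z-1$ & $z-1$ & $zD$ & $z^2$
\end{tabular}
\caption{The processing times and the target makespan in base $N$. Empty digits are zero.}
\label{tab:jobs}
\end{table}

There are $11z-4$ jobs, and all numbers are below $N^6$, which is polynomial in $z$ and $D$. In each digit, the sum over all jobs is less than $N$, so adding processing times never causes a carry. Moreover,
\begin{equation}\label{eq:work}
\sum_j q(j)\,x_d(p(j))=4\,x_d(W)\qquad\text{for } d=1,\dots,5.
\end{equation}
Indeed, both sides are $4zD$ for $d=1$, $8z$ for $d=4$, and $4(z-1)$ for $d=2,3,5$.

\paragraph*{Partition to Schedule}
Suppose that $\mathcal I$ is a Yes-instance. Then $P$ splits into sets $P_0,\dots,P_{z-1}$, each of total processing time $DN$. Name the jobs of $T$ as $A_0,B_0,\dots,A_{z-1},B_{z-1}$. Starting at time $0$ and without pauses, let the outer machines process
\begin{align*}
M_1&:\quad \lambda_1,\,A_0,\ \ a_1,\alpha_1,A_1,\ \ \dots,\ \ a_{z-1},\alpha_{z-1},A_{z-1},\\
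M_4&:\quad B_0,\ \ \beta_1,b_1,B_1,\ \ \dots,\ \ \beta_{z-1},b_{z-1},B_{z-1},\ \ \lambda_2.
\end{align*}
The period of $M_1$ is $Q:=N^5+2N^4+N^3+N^2+DN+z$, and that of $M_4$ is $Q+1$. Hence
\[
\sigma(A_k)=kQ+N^4+DN+z,\qquad \sigma(B_k)=kQ+k,
\]
and the two machines finish at $W$ and $W-1$, respectively. Let the jobs of $T$ also use both inner machines, let $a_k$ also use $M_2$, and let $b_k$ also use $M_3$; see Figure~\ref{fig:schedule}. This causes no conflict and leaves the following gaps:
\begin{itemize}
\item from $B_k$ to $A_k$ on both inner machines, a gap of length $DN+z-k$, which takes $P_k$;
\item from $a_k$ to $B_k$ on $M_2$, a gap of length $N^3+k$, which takes $\gamma_k$;
\item from $A_{k-1}$ to $b_k$ on $M_3$, a gap of length $N^2+k-1$, which takes $\delta_k$.
\end{itemize}
The result is a schedule of makespan $W$ in which every job uses contiguous machines.

\begin{figure}[ht]
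\centering
\begin{tikzpicture}[x=0.56cm,y=0.56cm,font=\small]
\foreach \i in {1,2,3,4} \node at (-1,\i-0.5) {$M_{\i}$};
\draw (0,0) rectangle node{$\lambda_1$} (3,1);
\draw (21,3) rectangle node{$\lambda_2$} (24,4);
\foreach \k in {0,1,2}{
\begin{scope}[shift={(10*\k,0)}]
\draw (0,1) rectangle node{$B_{\k}$} (1,4);
\draw[fill=black!15] (1,1) rectangle node{$P_{\k}$} (3,3);
\draw (3,0) rectangle node{$A_{\k}$} (4,3);
\end{scope}}
\foreach \k/\s in {1/0,2/10}{
\begin{scope}[shift={(\s,0)}]
\draw (1,3) rectangle node{$\beta_{\k}$} (5,4);
\draw (4,2) rectangle node{$\delta_{\k}$} (5,3);
\draw (4,0) rectangle node{$a_{\k}$} (9,2);
\draw (5,2) rectangle node{$b_{\k}$} (10,4);
\draw (9,1) rectangle node{$\gamma_{\k}$} (10,2);
\draw (9,0) rectangle node{$\alpha_{\k}$} (13,1);
\draw[dashed] (8.4,4.3) -- (8.4,-0.3) node[below]{$t_{\k}$};
\end{scope}}
\end{tikzpicture}
\caption{The schedule for a Yes-instance with $z=3$, not to scale and with the idle time omitted. The dashed lines separate the rounds.}
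\label{fig:schedule}
\end{figure}

\paragraph*{Schedule to Partition}
Now fix any schedule of makespan at most $W$. Its start points need not be integers, and its jobs need not use contiguous machines. We first show that the idle time is too small to disturb digits $1$ to $5$.

\begin{lemma}\label{lem:digits}
Let $M$ be a machine, and let $t$ be either $W$ or the start or end point of a job on $M$. For $d=1,\dots,5$, the value $x_d(t)$ is the sum of digit $d$ over the jobs that $M$ has completed by time $t$. In digit $0$, the jobs on $M$ add up to at most $z^2$.
\end{lemma}

\begin{proof}
On each machine, the numbers $\lfloor p(j)/N\rfloor$ add up to at most $\lfloor W/N\rfloor$. By \eqref{eq:work}, their total over the four machines is $4\lfloor W/N\rfloor$, so equality holds on each machine. Therefore the digits $0$ of the jobs on $M$ and the idle time of $M$ in $[0,W]$ add up to $z^2<N$. It follows that $\lfloor t/N\rfloor$ is the sum of $\lfloor p(j)/N\rfloor$ over the jobs that $M$ has completed by time $t$. This sum has no carries.
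\end{proof}

In particular, each of $x_1,\dots,x_5$ is nondecreasing along the start and end points on any one machine. We say that some jobs on a machine \emph{fill} digit $d$ if their digits $d$ add up to $x_d(W)$. By Lemma~\ref{lem:digits}, all other jobs on that machine then have a zero in digit $d$.

\begin{lemma}\label{lem:machines}
After reassigning machines, we may assume the following. Every job in $T\cup P$ uses both inner machines, and $T$ splits into two sets $A$ and $B$ of $z$ jobs each such that
\[
M_1\text{ processes exactly } A\cup a\cup\alpha\cup\{\lambda_1\},\qquad
M_4\text{ processes exactly } B\cup b\cup\beta\cup\{\lambda_2\}.
\]
\end{lemma}

\begin{proof}
No two jobs of $T$ overlap in time, and we treat them from left to right. Name the machines so that the first one uses $M_2$ and $M_3$. Suppose that $j\in T$ uses $M_2$, $M_3$ and the outer machine $M'$, while the next job of $T$ misses the inner machine $M$. Exchange the contents of $M$ and $M'$ after the end of $j$. The schedule stays feasible, and the next job now uses both inner machines. Eventually all jobs of $T$ do.

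Then $T$ fills digit $4$ on the inner machines, so the $2z$ jobs of $L$ run on the outer machines. By digit $1$, each outer machine gets exactly $z$ of them, and they fill this digit. So the jobs of $P$ use the two inner machines. By digit $4$, each outer machine also gets exactly $z$ jobs of $T$. Name the outer machines so that $\lambda_2$ is on $M_4$, and let $A$ and $B$ be the jobs of $T$ on $M_1$ and $M_4$, respectively.

The $z$ jobs of $L$ on $M_1$ fill digit $0$, so $M_1$ has no job of $b$. By digit $5$, it has all of $a$. These jobs fill digit $2$, which excludes $\beta$ and $\delta$. Hence the jobs of $L$ on $M_1$ are $\alpha\cup\{\lambda_1\}$. They fill digit $3$, which excludes $\gamma$.

The jobs of $L$ on $M_4$ are therefore $\beta\cup\{\lambda_2\}$. They fill digit $2$, which excludes $a$ and $\delta$. By digit $5$, $M_4$ has all of $b$. These jobs fill digit $3$, which excludes $\gamma$.
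\end{proof}

Thus every job in $a\cup b$ uses one outer and one inner machine. We have no further use for digit $0$. All remaining arguments are symmetric under the exchange
\[
(M_1,A,a,\alpha,\lambda_1,x_3)\ \longleftrightarrow\ (M_4,B,b,\beta,\lambda_2,x_2).
\]

Let $\iota(t)$ be the sum of the numbers $\iota_i$ whose partition jobs end by time $t$. If a job of $A\cup a$ starts at time $t$, Lemma~\ref{lem:digits} lets us read the digits of $t$ both on $M_1$ and on an inner machine. Digit $4$ gives $\#_tA+\#_t(\alpha\cup\{\lambda_1\})=\#_tA+\#_tB$, and digit $1$ gives $D\cdot\#_t(\alpha\cup\{\lambda_1\})=\iota(t)$. So
\begin{equation}\label{eq:sync}
\#_tB=\#_t(\alpha\cup\{\lambda_1\})=\iota(t)/D\qquad\text{whenever a job of $A\cup a$ starts at $t$.}
\end{equation}

Next we define the rounds. Put $t_k:=kN^5$ for $k=0,\dots,z$, and note that $W<t_z$. Number the jobs of $a$ and of $b$ from $1$ to $z-1$ in the order of their start points. Both $a_k$ and $b_k$ start at times whose digit $5$ is $k-1$, and both are longer than $N^5$. So both are running at time $t_k$, and together they occupy all four machines. Consequently, each job outside $a\cup b$ lies within one of the intervals $[t_k,t_{k+1}]$ with $0\le k<z$. We call this interval \emph{round $k$}.

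\begin{lemma}\label{lem:balance}
For $k=0,\dots,z$, the three numbers $\#_{t_k}A$, $\#_{t_k}B$ and $\iota(t_k)/D$ have a common value $n_k$.
\end{lemma}

\begin{proof}
For $k=0$ all three are $0$, and for $k=z$ all three are $z$. Otherwise apply \eqref{eq:sync} at the start of $a_k$. Every job in $B\cup P$ shares a machine with $a_k$, so none of them ends in $(\sigma(a_k),t_k]$. Hence $\#_{t_k}B=\iota(t_k)/D$. The symmetric argument with $b_k$ gives $\#_{t_k}A=\iota(t_k)/D$.
\end{proof}

\begin{lemma}\label{lem:round}
For $k=0,\dots,z-1$ we have $n_{k+1}-n_k\le1$.
\end{lemma}

\begin{proof}
Let a job of $A$ start at time $t$ in round $k$. Read on $M_4$, digit $3$ equals $k$ both at the end of $b_k$ and at the start of $b_{k+1}$. Our job uses both inner machines, so it follows $b_k$ on some machine and precedes $b_{k+1}$ on some machine. Since $x_3$ is nondecreasing along each machine, we get $k\le x_3(t)\le k$. (In the first and the last round, the missing inequality comes from $0\le x_3(t)\le z-1$.) Read on $M_1$, this says $\#_t\alpha=k$. Now \eqref{eq:sync} yields
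\[
k\le\#_tB\le k+1 .
\]
By symmetry, $k\le\#_tA\le k+1$ whenever a job of $B$ starts at a time $t$ in round $k$. In other words, each job of $T$ in round $k$ is preceded by $k$ or $k+1$ jobs of the \emph{other class}, meaning the one of $A$ and $B$ to which it does not belong.

If round $k$ contains no job of $T$, then $n_{k+1}=n_k$. Otherwise, by Lemma~\ref{lem:balance}, the first job of $T$ in the round is preceded by exactly $n_k$ jobs of the other class, and the last one by exactly $n_{k+1}$. So $n_k\ge k$ and $n_{k+1}\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sched}]
The partition jobs in round $k$ represent numbers of sum $D(n_{k+1}-n_k)\le D$. There are $z$ rounds and the total is $zD$, so each of these sums equals $D$. Thus $\mathcal I$ is a Yes-instance if and only if a schedule of makespan at most $W$ exists. All constructed numbers are polynomial in $z$ and $D$, which proves strong NP-hardness. The problem is in NP, because shifting jobs to the left makes all start points integral, and such a schedule is a certificate.
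\end{proof}

\section{Hardness of Strip Packing}\label{sec:strip}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Take a strip of width $W$, and for each job $j$ a rectangle of width $p(j)$ and height $q(j)$. If $\mathcal I$ is a Yes-instance, the contiguous schedule constructed above is a packing of height $4$.

Conversely, consider a packing of height less than $5$. If the rectangle of $j$ has its lower left corner at $(x,y)$, start $j$ at time $x$ on the machines $M_i$ with $y<i\le y+q(j)$. These are exactly $q(j)$ of the four machines. If two jobs share a machine, their rectangles overlap in their vertical projections, so the jobs do not overlap in time. We obtain a schedule of makespan at most $W$, and hence $\mathcal I$ is a Yes-instance.

An algorithm with ratio $\frac54-\varepsilon$ therefore returns a packing of height less than $5$ exactly on the Yes-instances. As all side lengths are polynomial in $z$ and $D$, the reduction remains polynomial when they are written in unary.
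\end{proof}

\section{Conclusion}
Both theorems of \cite{HJRS} follow from one table of processing times and four short lemmas. It is enough to know which jobs run on the outer machines and to bound the content of each round. The same instance also gives the strong NP-hardness result of \cite{DL} for every $m\ge5$: add $m-4$ jobs of size $1$ and processing time $W$.

\end{document}
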